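\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\title[Fundamental groups of Shi and Catalan arrangements]{On the fundamental groups of the $k$-Shi and $k$-Catalan arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\ii{\mathrm{i}}
\def\Shi{\mathsf{Shi}}
\def\Cat{\mathsf{Cat}}
\begin{document}

\begin{abstract}
The complexified complement of a Coxeter arrangement is aspherical, and its fundamental group is automatic. We study these properties for the $k$-Shi and $k$-Catalan arrangements of an irreducible crystallographic root system of rank at least four. Outside types $A$ and $C$, we show for every $k\geq1$ that the fundamental group of the $k$-Shi arrangement has infinite-dimensional fourth homology. So the arrangement is not $K(\pi,1)$, and its group has no finite classifying space at all. In every type, including $A$ and $C$, we prove uniformly that the groups of both arrangements have at least exponential Dehn function.
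\end{abstract}
\maketitle

\section{Introduction}
Fix an irreducible crystallographic root system $\Phi$ spanning a Euclidean space $V$ of dimension $n$, with positive roots $\Phi^+$, and an integer $k\geq1$. Write $H_\alpha^r$ for the hyperplane $\langle x,\alpha\rangle=r$. The \emph{$k$-Shi arrangement} and the \emph{$k$-Catalan arrangement} of $\Phi$ are
$$\Shi^k(\Phi)=\{H_\alpha^r\mid\alpha\in\Phi^+,\ r\in\ZZ,\ -k<r\leq k\}\text{ and}$$
$$\Cat^k(\Phi)=\{H_\alpha^r\mid\alpha\in\Phi^+,\ r\in\ZZ,\ -k\leq r\leq k\}.$$
Much is known about their real regions, down to the distribution of floors and ceilings \cite{Thi}. Here we look at their complex complements. For an arrangement $\A$, let $M(\A)$ be the complement of its complexified hyperplanes and let $G(\A)=\pi_1(M(\A))$. One says that $\A$ is $K(\pi,1)$ if $M(\A)$ is aspherical.

There are good reasons to hope for uniform good behaviour. Both arrangements lie between the finite and the affine Coxeter arrangement of $\Phi$, which are $K(\pi,1)$ by theorems of Deligne \cite{Del} and of Paolini and Salvetti \cite{PS}. The group of the finite Coxeter arrangement is automatic \cite{Cha}. The cones over $\Shi^k(\Phi)$ and $\Cat^k(\Phi)$ are free \cite{Yos04}. Finally, their localisations are ideal arrangements, which Amend and R\"ohrle conjectured to be always $K(\pi,1)$ \cite{AR}.

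The closest earlier work is the recent preprint \cite{Res}. It finds ideal arrangements of types $D$, $E$ and $F$ that are not $K(\pi,1)$, contradicting this conjecture and also the assertion about type $D$ in \cite{AR}. It realises ideal arrangements as localisations for sufficiently large $k$, and concludes that some extended Shi and Catalan arrangements of these types are not $K(\pi,1)$ \cite[Theorem 5.13]{Res}.

Our first theorem holds for every $k$, in particular for the original Shi arrangement, and includes type $B$. It also shows that the failure is a property of the group: no other finite complex can serve as its classifying space. We regard $B_2$ as $C_2$.

\begin{theorem}\label{main}
Let $k\geq1$.
\begin{enumerate}
\item If $\Phi$ is of type $B_n$ or $D_n$ with $n\geq4$, or of type $E_6$, $E_7$, $E_8$ or $F_4$, then $H_4(G(\Shi^k(\Phi));\CC)$ is infinite-dimensional. Hence $G(\Shi^k(\Phi))$ is not of type $FP_4$, and $\Shi^k(\Phi)$ is not $K(\pi,1)$. The same holds for one of its localisations.
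\item If $\Phi$ is of type $A_n$, $C_n$, $B_3$ or $G_2$, then every localisation of $\Shi^k(\Phi)$ is $K(\pi,1)$.
\end{enumerate}
\end{theorem}

In types $A$ and $C$ one might still hope for an automatic structure or a nonpositively curved model. Our second theorem excludes both from rank four on. Its proof does not use the classification.

\begin{theorem}\label{dehn}
If $\Phi$ has rank at least $4$ and $k\geq1$, then the Dehn functions of $G(\Shi^k(\Phi))$ and $G(\Cat^k(\Phi))$ grow at least exponentially.
\end{theorem}

Corollary \ref{cat} is the analogue of Theorem \ref{main} (1) for the $k$-Catalan arrangement, and in the last section we treat the case $k=1$ in type $E$. We do not obtain a complete solution of the $K(\pi,1)$ problem. We do not decide whether the Shi arrangements in Theorem \ref{main} (2) are themselves $K(\pi,1)$, nor do we decide it for the Catalan arrangements not covered by Corollary \ref{cat} and Theorem \ref{typeE}.

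Several ingredients come from elsewhere. Commuting meridians around a triangle underlie the simple triangle test of Falk and Randell \cite{FR}, and we push a triangle off other lines in the manner of Yoshinaga \cite{Yos24}. Our example of type $D_4$ belongs to the family of ideal arrangements whose restrictions were examined in \cite{AMR}; restrictions are also the subject of \cite{Res}. Arrangement groups with infinitely generated homology, modelled on the group of Stallings \cite{Sta}, are studied in \cite{CFR}. Bounding Dehn functions by invariant area forms is a standard method \cite{BMS,Eps}, and the words we use are like those for mapping tori of products of free groups \cite{PR}.

\section{Definitions}
Write $[m]=\{1,\ldots,m\}$ and $\ii=\sqrt{-1}$. The \emph{localisation} $\A_x$ of an arrangement $\A$ at a point $x\in V$ consists of the hyperplanes of $\A$ through $x$. We view it as a central arrangement with origin $x$, and discard coordinates on which its equations do not depend. This does not change the homotopy type of $M(\A_x)$.

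An \emph{ideal arrangement} consists of the hyperplanes $H_\alpha^0$, where $\alpha$ ranges over a lower ideal of the root poset. Let $h$ be the Coxeter number of $\Phi$, and let $\rho\in V$ have inner product $1$ with each simple root. For $\alpha\in\Phi^+$ the number $\langle\rho,\alpha\rangle$ is the \emph{height} of $\alpha$, and it lies in $[h-1]$. So $-\rho/h$ lies in an \emph{alcove}, that is, on no $H_\alpha^r$ with $r\in\ZZ$.

Given a finite presentation of a group, the \emph{area} of a word representing the identity is the least number of conjugates of relators and their inverses whose product is freely equal to it. The \emph{Dehn function} sends $l$ to the largest area of such a word of length at most $l$. Whether it grows at least exponentially does not depend on the presentation.

We say that a central arrangement $\B$ in $\CC^4$ is \emph{of whirl type} if there are linear coordinates $f_1,\ldots,f_4$, finite sets $C_1,C_2,C_3\subseteq\CC^*$ and elements $c_i\in C_i$ with the following properties.
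\begin{enumerate}
\item[(W1)] $\B$ contains the hyperplanes $f_i=0$ for $i\in[4]$, the hyperplanes $f_i=c_if_{i+1}$ for $i\in[3]$, and the hyperplane $H_0$ given by $f_4=f_1$.
\item[(W2)] Every hyperplane of $\B$ other than $H_0$ meets $H_0$ in a plane given within $H_0$ by $f_i=0$ or by $f_i=sf_{i+1}$, where $i\in[3]$ and $s\in C_i$.
\item[(W3)] If $s_i\in C_i$ for $i\in[3]$ and $s_1s_2s_3=1$, then $s_1\neq c_1$ and $s_2\neq c_2$.
\end{enumerate}
The name refers to the matroid of the eight hyperplanes in (W1).

\section{Lemmas}
The goal of this section is the following criterion.

\begin{theorem}\label{whirl}
If some localisation of a finite arrangement $\A$ is of whirl type, then $H_4(G(\A);\CC)$ is infinite-dimensional.
\end{theorem}

We will construct infinitely many quadruples of commuting loops, and tell their homology classes apart by a one-parameter family of cup products. We begin with two lemmas on localisations, the first of which is well known.

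\begin{lemma}\label{retract}
The space $M(\A_x)$ is a homotopy retract of $M(\A)$. Hence $G(\A_x)$ is a retract of $G(\A)$, and if $\A$ is $K(\pi,1)$ then so is $\A_x$.
\begin{proof}
Let $U$ be a complex ball around $x$ that meets only the hyperplanes through $x$. By scaling, the composite inclusion $U\cap M(\A_x)\subseteq M(\A)\subseteq M(\A_x)$ is a homotopy equivalence.
\end{proof}
\end{lemma}

\begin{lemma}\label{local}
Let $k\geq1$.
\begin{enumerate}
\item The localisation of $\Shi^k(\Phi)$ at $x$ is an ideal arrangement of the root system $\Phi_x=\{\alpha\in\Phi\mid\langle x,\alpha\rangle\in\ZZ\}$, for a suitable positive system.
\item For each $m\geq1$, the ideal arrangement of the positive roots of height at most $m$ is linearly isomorphic to a localisation of $\Shi^k(\Phi)$.
\end{enumerate}
\begin{proof}
Put $y=x-\rho/h$. If $\alpha\in\Phi_x\cap\Phi^+$ and $r=\langle x,\alpha\rangle$, then $r-1<\langle y,\alpha\rangle<r$. So $-k<r\leq k$ if and only if $|\langle y,\alpha\rangle|<k$. Moreover $y$ is orthogonal to no root of $\Phi_x$, so it determines a positive system of $\Phi_x$. The roots with $0<\langle y,\alpha\rangle<k$ form an ideal in it. This proves (1).

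For (2), consider the points $v$ such that $0<\langle v,\alpha\rangle<k$ for the positive roots of height at most $m$, and $\langle v,\alpha\rangle>k$ for the other positive roots. This open set contains $k\rho/(m+\frac12)$ and is cut out by hyperplanes $H_\alpha^r$, so it contains an alcove. The affine Weyl group is transitive on alcoves. Hence this alcove contains a point $w(x-\rho/h)$, with $w$ in the Weyl group and $x$ in the coroot lattice. Now $\Phi_x=\Phi$, and by the first paragraph $w$ carries the localisation at $x$ to the required arrangement.
\end{proof}
\end{lemma}

Now let $C_i$ and $c_i$ satisfy (W3). Put $\Lambda_i=\exp^{-1}(C_i)$ and
$$N=\{w\in\CC^3\mid w_1+w_2+w_3=0\text{ and }w_i\notin\Lambda_i\text{ for all }i\in[3]\}.$$
This is the complement in a complex plane of three locally finite families of parallel lines.

\begin{lemma}\label{triangle}
For $i\in[3]$ let $\lambda_i$ be any logarithm of $c_i$, and let $L_i$ be the line $w_i=\lambda_i$. Then $\pi_1(N)$ contains pairwise commuting elements $g_1,g_2,g_3$ such that $g_i$ is a meridian of $L_i$.
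\begin{proof}
By (W3) we have $\tau=\lambda_1+\lambda_2+\lambda_3\neq0$. Use the coordinates $t_i=(\lambda_i-w_i)/\tau$, whose sum is $1$. Let $\Delta$ be the triangle on which all $t_i$ are real and nonnegative. Its $i$-th side lies in $L_i$. Finitely many other lines meet $\Delta$. We call them \emph{inner}; each has an equation $t_i=\sigma$ with $0<\sigma\leq1$.

We look for a continuous map $y:\Delta\to\RR^3$ with $y_1+y_2+y_3=0$ such that
\begin{enumerate}
\item $y_i=0$ on the $i$-th side of $\Delta$, and
\item $y_1>0$, $y_2<0$ and $y_3>0$ on the inner lines of the first, second and third family respectively.
\end{enumerate}
At a given point of $\Delta$ each $y_i$ is subject to at most one condition. If at most two of them are constrained, the conditions can be met. If all three are, the point lies on a line of each family. By (W3) the lines from the first two families are then inner, so $(1,-1,0)$ or $(1,-2,1)$ meets the conditions. Each condition is imposed on a closed set, so a vector that works at one point works at all nearby points. The conditions are convex, so a partition of unity produces $y$.

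For small $\varepsilon>0$, set $\varphi(t)=t+\ii\varepsilon y(t)$. By compactness, the image of $\varphi$ misses the lines that do not meet $\Delta$. By (2) it misses the inner lines. By (1) we have $\varphi(t)\in L_i$ if and only if $t_i=0$.

Thus $\varphi$ embeds the interior of $\Delta$ in $N$, and we use this contractible set as a base point. A small meridian of $L_i$ attached near the $i$-th side can be slid along the interior of that side, since no other line meets it. So it defines a single element $g_i\in\pi_1(N)$. The vertex $L_i\cap L_j$ lies on no third line. The intersection of $N$ with a small ball around it has fundamental group $\ZZ^2$, and the image of this group contains both $g_i$ and $g_j$. Hence they commute.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{whirl}]
By Lemma \ref{retract} it suffices to treat $G=G(\B)$, where $\B$ is of whirl type. Put $f_5=f_1$, $c_4=1$ and $\xi_i=f_i/f_{i+1}$ for $i\in[4]$. By (W1), $\xi_i$ maps $M(\B)$ to $\CC\setminus\{0,c_i\}$. We have $\xi_1\xi_2\xi_3\xi_4=1$.

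We first construct cohomology classes. At a base point choose logarithms $\ell_i$ of the $\xi_i$ with sum zero, and continue them analytically along paths. Their sum remains zero. For $g\in G$ let $\chi_i(g)$ be the winding number of $\xi_i$ around $0$ along $g$. For $\nu\in\CC$ define
$$u_i(g)=\frac1{2\pi\ii}\int_g e^{\nu\ell_i}\frac{d\xi_i}{\xi_i-c_i}.$$
The integrand is a closed form on the universal cover, and
$$u_i(gg')=u_i(g)+e^{2\pi\ii\nu\chi_i(g)}u_i(g').$$
So $u_i$ is a $1$-cocycle of $G$ with coefficients in the character $e^{2\pi\ii\nu\chi_i}$. Since $\chi_1+\chi_2+\chi_3+\chi_4=0$, the product of these characters is trivial. We obtain a class with untwisted coefficients
$$\Omega_\nu=[u_1]\cup[u_2]\cup[u_3]\cup[u_4]\in H^4(G;\CC).$$

Next we construct homology classes. Let $\tau$ be any logarithm of $c_1c_2c_3$. Choose logarithms $\lambda_i$ of $c_i$, for $i\in[3]$, with sum $\tau$, and put $\lambda_4=0$. Let $K\subseteq N$ be a compact path-connected set containing the loops $g_1,g_2,g_3$ of Lemma \ref{triangle} and homotopies showing that they commute. For $\delta>0$ consider the map
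$$K\times S^1\to\CC^4,\qquad(w,z)\mapsto(f_1,f_2,f_3,f_4)=(1,\ e^{-w_1},\ e^{-w_1-w_2},\ 1+\delta z).$$
Its image misses $H_0$. For $\delta=0$ we would get points of $H_0$ with $\xi_i=e^{w_i}\notin C_i$ for $i\in[3]$. So by (W2) and compactness the image lies in $M(\B)$ when $\delta$ is small. The loops $g_1,g_2,g_3$ and the loop $g_4$ given by $S^1$ commute pairwise. Joining all four to the base point by the same path gives a homomorphism $\ZZ^4\to G$. Let $T_\tau\in H_4(G;\CC)$ be the image of the fundamental class of $\ZZ^4$.

It remains to evaluate $\Omega_\nu$ on $T_\tau$. The functions
$$w_1,\qquad w_2,\qquad w_3-\log(1+\delta z),\qquad\log(1+\delta z)$$
are single-valued logarithms of $\xi_1,\ldots,\xi_4$ on $K\times S^1$, and their sum is zero. So $\chi_i(g_j)=0$ for all $i,j$. Also $\ell_i$ exceeds the $i$-th of these functions by $2\pi\ii m_i$, where the integers $m_i$ have sum zero. For small $\delta$, the curve traced by $\ell_i$ along $g_j$ has winding number zero around every logarithm of $c_i$, with one exception: if $j=i$, it winds once around $\lambda_i+2\pi\ii m_i$. The residue of $e^{\nu\ell}e^\ell d\ell/(e^\ell-c_i)$ at a logarithm $\mu$ of $c_i$ is $e^{\nu\mu}$. Hence the matrix $(u_i(g_j))$ is diagonal, and
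$$\langle\Omega_\nu,T_\tau\rangle=\det(u_i(g_j))=\prod_{i=1}^4e^{\nu(\lambda_i+2\pi\ii m_i)}=e^{\nu\tau}.$$
The functions $\nu\mapsto e^{\nu\tau}$ for distinct $\tau$ are linearly independent. Therefore so are the infinitely many classes $T_\tau$.
\end{proof}

\section{Proof of Theorem \ref{main}}
We now exhibit the localisations to which Theorem \ref{whirl} applies.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\B_D$ consist of the hyperplanes $z_i\pm z_j=0$ in $\CC^4$, with $z_2-z_3=0$ and $z_2-z_4=0$ omitted. Let $\B_F$ be the ideal arrangement of the roots of height at most $4$ in $F_4$. If $a,b,c,d$ are the simple roots in the order of the Dynkin diagram, with $a$ and $b$ long, these roots are
\begin{gather*}
a,\ b,\ c,\ d,\quad a+b,\ b+c,\ c+d,\quad a+b+c,\ b+2c,\ b+c+d,\\
a+b+2c,\ a+b+c+d,\ b+2c+d.
\end{gather*}

\begin{claim}\label{examples}
The arrangements $\B_D$, $\B_F$ and $\B_F\cup\{a+2b+2c=0\}$ are of whirl type.
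\begin{proof}
For $\B_D$ use the coordinates
$$f_1=z_2+z_3,\quad f_2=z_1+z_3,\quad f_3=z_4-z_1,\quad f_4=z_2+z_4.$$
Up to sign, its other six defining forms are $f_1-f_2$, $f_2+f_3$, $f_3-f_4$, $f_4-f_1$ and
$$z_1+z_4=f_2+(f_4-f_1),\qquad z_3-z_1=f_3-(f_4-f_1).$$
So (W1) and (W2) hold with $(c_1,c_2,c_3)=(1,-1,1)$ and $C_i=\{c_i\}$. As $c_1c_2c_3=-1$, condition (W3) is vacuous.

For $\B_F$ use the coordinates
$$f_1=a+b,\quad f_2=c,\quad f_3=b+c+d,\quad f_4=a.$$
The roots of height $4$ are $f_1+2f_2$, $f_2+f_3$ and $f_3+f_4$, and $H_0$ is given by $b=0$. So (W1) holds with $(c_1,c_2,c_3)=(-2,-1,-1)$. On $H_0$, the remaining roots $d$, $b+c$, $c+d$, $a+b+c$ and $b+2c$ become $f_3-f_2$, $f_2$, $f_3$, $f_1+f_2$ and $2f_2$, while $a+2b+2c$ becomes $f_1+2f_2$. So (W2) holds with
$$C_1=\{-2,-1\},\quad C_2=\{-1,1\},\quad C_3=\{-1\}.$$
The only triple with product $1$ is $(-1,1,-1)$, so (W3) holds too.
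\end{proof}
\end{claim}

\begin{claim}\label{occur}
If $\Phi$ is as in (1), then $\B_D$ or $\B_F$ is isomorphic to a localisation of $\Shi^k(\Phi)$.
\begin{proof}
For $F_4$ this follows from Lemma \ref{local} (2). For $D_4$ and $B_4$, the positive roots are $e_i\pm e_j$ for $i<j$, together with the $e_i$ in type $B_4$. Take
$$x=(\tfrac12,\ \tfrac12-k,\ \tfrac12,\ \tfrac12).$$
The roots $e_i$ have non-integral values at $x$. The roots $e_2-e_3$ and $e_2-e_4$ have value $-k$. The other ten have values in $\{1-k,0,1,k\}$. So the localisation at $x$ is $\B_D$.

In the remaining cases the Dynkin diagram has a subdiagram of type $D_4$ or $B_4$. Give its simple roots the values above. Give the other simple roots real values which, together with $1$, are linearly independent over $\mathbb{Q}$. Then only roots supported on the subdiagram can have integral values, so the localisation is again $\B_D$.
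\end{proof}
\end{claim}

The two claims and Theorem \ref{whirl} show that the fourth homology is infinite-dimensional, both for the localisation and for $\Shi^k(\Phi)$. A group of type $FP_4$ has finite-dimensional fourth homology. The complement of a finite arrangement is homotopy equivalent to a finite complex, so if it is aspherical its group is of type $FP_4$. This proves (1).

Now let $\Phi$ be as in (2), and let $x\in V$. The subsystem $\Phi_x$ is closed, meaning that it contains every root which is a sum of two of its elements. Closed subsystems of $A_n$ and $C_n$ have only components of types $A$ and $C$. Root systems of rank at most $3$ have only components of types $A$, $B$, $C$ and $G_2$. All ideal arrangements of types $A$, $B$, $C$ and $G_2$ are supersolvable \cite{Roh}, and supersolvable arrangements are $K(\pi,1)$ \cite[Proposition 5.12 and Theorem 5.113]{OT}. By Lemma \ref{local} (1), the localisation at $x$ is a product of such arrangements. This proves (2).
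\end{proof}

\section{Proof of Theorem \ref{dehn}}
We use the \emph{Artin action} of the braid group on three strands on the free group $F=\langle x_1,x_2,x_3\rangle$. The generator $\sigma_i$ sends $x_i$ to $x_ix_{i+1}x_i^{-1}$ and $x_{i+1}$ to $x_i$, and fixes the third generator. This is the monodromy action on the fundamental group of a plane with three moving punctures and a base point far to the right. Let $P_3$ be the pure braid group.

\begin{proof}[Proof of Theorem \ref{dehn}]
Let $\A$ be $\Shi^k(\Phi)$ or $\Cat^k(\Phi)$, and let $G=G(\A)$. The Dynkin diagram is a tree, so it has a subtree with four nodes. Let $\alpha$ and $\delta$ be two leaves of this subtree. Its other two nodes $\beta$ and $\gamma$ are adjacent, and we name them so that $\alpha$ is adjacent to $\beta$. Define $x\in V$ by giving $\alpha$ and $\delta$ the value $k$, giving $\beta$ and $\gamma$ the value $0$, and giving every other simple root the value $k+1$.

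Let $a,b,c,d$ be the coordinates centred at $x$ that correspond to $\alpha,\beta,\gamma,\delta$. The hyperplanes of $\A_x$ come from the positive roots supported on the subtree in which the coefficients of $\alpha$ and $\delta$ sum to at most $1$. In particular, none of their equations involves both $a$ and $d$.

Put $(z_1,z_2,z_3)=(0,b,b+c)$ and $p=-a$. Put $p'=b+c+d$ if $\delta$ is adjacent to $\gamma$, and $p'=-d$ if $\delta$ is adjacent to $\beta$. The sum of the nodes of any connected subdiagram is a root. So on $M(\A)$ the points $z_1,z_2,z_3$ are distinct, and neither $p$ nor $p'$ equals any of them. The space of all such tuples $(z_2,z_3,p,p')$ is a fibre product of two bundles of thrice punctured planes. It has a section, obtained by placing $p$ and $p'$ far to the right. We get a homomorphism
$$\psi:G\to(F\times F)\rtimes P_3,$$
where $P_3$ acts on both factors by the Artin action.

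\begin{claim}\label{commute}
There are $s,g,g'\in G$ with $\psi(s)=\sigma_1^2\sigma_2^{-2}$, $\psi(g)=(x_1x_2,1)$ and $\psi(g')=(1,x_1x_2)$, such that $s^mgs^{-m}$ commutes with $s^{-m}g's^m$ for every $m$.
\begin{proof}
For fixed $(b,c)$, the hyperplanes of $\A_x$ involving $a$ puncture the $a$-plane, and those involving $d$ puncture the $d$-plane. Let $Z$ be the set of pairs $(b,c)$ that lie on none of the remaining hyperplanes and for which the punctures in each plane are pairwise distinct. It is a nonempty Zariski open subset of $\{bc(b+c)\neq0\}$, so $\pi_1(Z)\to P_3$ is onto.

The part of $M(\A_x)$ over $Z$ is a fibre product of two bundles of punctured planes, with a section as above. Its fundamental group is therefore $(F_a\times F_d)\rtimes\pi_1(Z)$, where both free factors are normal. Scaling towards $x$ maps this group to $G$. The composite with $\psi$ maps $F_a$ onto $F\times1$, maps $F_d$ onto $1\times F$, and maps $\pi_1(Z)$ onto $P_3$. Choose $g$, $g'$ and $s$ in the images of these three groups. Then $s^mgs^{-m}$ comes from $F_a$ and $s^{-m}g's^m$ comes from $F_d$, so they commute.
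\end{proof}
\end{claim}

\begin{claim}\label{action}
The group $G$ acts affinely on $\RR^2\times\RR^2$, with linear parts $(\pm L,\pm L)$ where $L\in SL_2(\ZZ)$. The elements $g$ and $g'$ are the translations by $(u,0)$ and $(0,u)$, and $s$ is the linear map $(A,A)$, where
$$u=\begin{pmatrix}0\\-2\end{pmatrix}\quad\text{and}\quad A=\begin{pmatrix}1&-2\\-2&5\end{pmatrix}.$$
\begin{proof}
Let $x_i$ act on $\RR^2$ by $y\mapsto2v_i-y$, where $v_1=(1,0)$, $v_2=(1,1)$ and $v_3=(0,1)$. Put
$$L_1=\begin{pmatrix}1&0\\-1&1\end{pmatrix}\quad\text{and}\quad L_2=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
These matrices satisfy the braid relation. Moreover $L_i$ sends $v_i$ to $2v_i-v_{i+1}$ and $v_{i+1}$ to $v_i$, and fixes the third vector. So conjugation by $L_i$ realises the Artin action of $\sigma_i$. Let the two copies of $F$ act on the two copies of $\RR^2$, let $P_3$ act diagonally through $\sigma_i\mapsto L_i$, and compose with $\psi$. Finally, $x_1x_2$ is the translation by $2(v_1-v_2)=u$, and $L_1^2L_2^{-2}=A$.
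\end{proof}
\end{claim}

The linear parts of this action preserve, up to sign, the alternating form
$$\omega\big((y,y'),(v,v')\big)=\det(y,v')-\det(v,y').$$
Fix a finite presentation of $G$ whose generators include $s$, $g$ and $g'$. For a word $w=y_1\cdots y_l$ representing the identity, let $q_j$ be the image of the origin under $y_1\cdots y_j$, and put
$$I(w)=\frac12\sum_{j=1}^l\omega(q_{j-1},q_j).$$
This is the signed $\omega$-area of a closed polygon. It is unchanged by free reduction, it is additive under concatenation, and conjugation changes at most its sign. Hence $|I(w)|$ is at most $\kappa$ times the area of $w$, where $\kappa>0$ is an upper bound for $|I|$ on the relators.

By Claim \ref{commute}, the commutator $w_m=[s^mgs^{-m},s^{-m}g's^m]$ represents the identity. It has length $8m+4$. Since $s$ fixes the origin, the polygon of $w_m$ is the parallelogram spanned by $(A^mu,0)$ and $(0,A^{-m}u)$. So for $m\geq1$,
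$$|I(w_m)|=|\det(A^{2m}u,u)|=4\,|(A^{2m})_{12}|\geq8\cdot5^{2m-1}.$$
The inequality holds because conjugation by $\mathrm{diag}(1,-1)$ makes all entries of $A$ positive. Thus the area of $w_m$ is at least $25^m/\kappa$.
\end{proof}

\section{Corollaries}
We record two consequences of the above.

\begin{corollary}
If $\Phi$ has rank at least $4$ and $k\geq1$, then $G(\Shi^k(\Phi))$ and $G(\Cat^k(\Phi))$ are not automatic, and do not act properly and cocompactly by isometries on any CAT(0) space.
\begin{proof}
Groups of either kind have at most quadratic Dehn function \cite{Eps,BH}. Now apply Theorem \ref{dehn}.
\end{proof}
\end{corollary}

\begin{corollary}\label{cat}
The space $H_4(G(\Cat^k(\Phi));\CC)$ is infinite-dimensional in types $D_n$ ($n\geq4$), $E_6$, $E_7$ and $E_8$ for $k\geq2$, and in types $B_n$ ($n\geq4$) and $F_4$ for $k\geq3$.
\begin{proof}
As in Claim \ref{occur}, it suffices to find localisations of whirl type in rank $4$. In type $D_4$ the localisation at $(0,-k,1,1)$ is $\B_D$. So is the localisation at $(\frac12,\frac12-k,\frac32,\frac32)$ in type $B_4$. In type $F_4$, give $a,b,c,d$ the values $1,k-3,1,1$. The localisation is $\B_F$ if $k>3$, and $\B_F\cup\{a+2b+2c=0\}$ if $k=3$. Now apply Claim \ref{examples} and Theorem \ref{whirl}.
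\end{proof}
\end{corollary}

\section{The Catalan arrangement of type $E$}
Corollary \ref{cat} says nothing about $k=1$. In type $E$ we can reach this case with a fibre product like the one in Claim \ref{commute}.

\begin{theorem}\label{typeE}
If $\Phi$ is of type $E_6$, $E_7$ or $E_8$, then $\Cat^k(\Phi)$ is not $K(\pi,1)$ for any $k\geq1$.
\begin{proof}
Take a subdiagram of type $E_6$. Give the ends of its two long arms the value $k$, its other four nodes the value $0$, and any further simple roots the value $k+1$. The localisation $\B$ at this point is the union of two Coxeter arrangements of type $D_5$ that share one of type $D_4$. In suitable coordinates $(y_1,y_2,y_3,y_4,p,q)$ its hyperplanes are
$$y_i=\pm y_j,\qquad p=\pm y_i,\qquad2q=\pm y_1\pm y_2\pm y_3\pm y_4,$$
with an even number of minus signs in the last equation. As $M(\B)$ has the homotopy type of a $6$-dimensional complex, by Lemma \ref{retract} it suffices to find a subgroup $\ZZ^7$ of $G(\B)$.

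Set $y_1=y_2=y_3=1$ and $y_4=t$. Removing the hyperplanes that do not contain this subspace leaves
$$Y=\{(t,p,q)\mid t\neq\pm1,\ \ p\notin\{\pm1,\pm t\},\ \ 2q\notin\{\pm(3+t),\pm(1-t)\}\}.$$
Over $t\notin\{\pm1,0,-3\}$ this is a fibre product of two bundles of punctured planes. The hyperplanes $p=\pm t$ cross normally at $t=0$. So a nearby $p$-plane contains meridians $g_1,g_2$ of them that commute in $\pi_1(Y)$. Likewise, a $q$-plane near $t=-3$ contains commuting meridians $g_3,g_4$ of $2q=\pm(3+t)$. Transport both pairs to a common fibre. There they lie in different factors of a product, so all four elements commute.

Choose a compact path-connected set $K\subseteq Y$ containing these loops and homotopies showing that they commute. For small $\varepsilon>0$ the formula
$$(t,p,q,z_1,z_2,z_3)\mapsto z_3\cdot(1+\varepsilon z_1,\ 1+\varepsilon^2z_2,\ 1,\ t,\ p,\ q)$$
defines a map $K\times(S^1)^3\to M(\B)$. The loops $g_1,\ldots,g_4$ and the three circles give seven commuting elements of $G(\B)$. Along them, the winding numbers of
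$$p\mp y_4,\qquad2q\mp(y_1+y_2+y_3+y_4),\qquad y_1-y_3,\qquad y_2-y_3,\qquad y_1+y_2$$
form a triangular matrix with ones on the diagonal. So these elements generate a copy of $\ZZ^7$.
\end{proof}
\end{theorem}

\begin{thebibliography}{AMR18}

\bibitem[AMR18]{AMR}
N. Amend, T. M\"oller and G. R\"ohrle.
\newblock Restrictions of aspherical arrangements.
\newblock {\em Topology and its Applications}, 249, 2018. arXiv:1803.03637.

\bibitem[AR19]{AR}
N. Amend and G. R\"ohrle.
\newblock The topology of arrangements of ideal type.
\newblock {\em Algebraic \& Geometric Topology}, 19, 2019. arXiv:1801.07157.

\bibitem[BH99]{BH}
M. R. Bridson and A. Haefliger.
\newblock {\em Metric Spaces of Non-Positive Curvature}.
\newblock Springer, 1999.

\bibitem[BMS93]{BMS}
G. Baumslag, C. F. Miller III and H. Short.
\newblock Isoperimetric inequalities and the homology of groups.
\newblock {\em Inventiones Mathematicae}, 113:531--560, 1993.

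\bibitem[CFR10]{CFR}
D. C. Cohen, M. J. Falk and R. C. Randell.
\newblock Discriminantal bundles, arrangement groups, and subdirect products of free groups.
\newblock arXiv:1008.0417, 2010.

\bibitem[Cha92]{Cha}
R. Charney.
\newblock Artin groups of finite type are biautomatic.
\newblock {\em Mathematische Annalen}, 292:671--683, 1992.

\bibitem[Del72]{Del}
P. Deligne.
\newblock Les immeubles des groupes de tresses g\'en\'eralis\'es.
\newblock {\em Inventiones Mathematicae}, 17:273--302, 1972.

\bibitem[Eps92]{Eps}
D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson and W. P. Thurston.
\newblock {\em Word Processing in Groups}.
\newblock Jones and Bartlett, 1992.

\bibitem[FR87]{FR}
M. Falk and R. Randell.
\newblock On the homotopy theory of arrangements.
\newblock {\em Advanced Studies in Pure Mathematics}, 8:101--124, 1987.

\bibitem[OT92]{OT}
P. Orlik and H. Terao.
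\newblock {\em Arrangements of Hyperplanes}.
\newblock Springer, 1992.

\bibitem[PR24]{PR}
K. Pueschel and T. Riley.
\newblock Dehn functions of mapping tori of right-angled Artin groups.
\newblock {\em Glasgow Mathematical Journal}, 66, 2024.

\bibitem[PS21]{PS}
G. Paolini and M. Salvetti.
\newblock Proof of the $K(\pi,1)$ conjecture for affine Artin groups.
\newblock {\em Inventiones Mathematicae}, 224:487--572, 2021.

\bibitem[Res26]{Res}
{\em On restrictions of $K(\pi,1)$-arrangements}.
\newblock Preprint, arXiv:2612.15027, 2026.

\bibitem[R\"oh17]{Roh}
G. R\"ohrle.
\newblock Arrangements of ideal type.
\newblock {\em Journal of Algebra}, 484:126--167, 2017.

\bibitem[Sta63]{Sta}
J. Stallings.
\newblock A finitely presented group whose 3-dimensional integral homology is not finitely generated.
\newblock {\em American Journal of Mathematics}, 85:541--543, 1963.

\bibitem[Thi13]{Thi}
M. Thiel.
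\newblock On floors and ceilings of the $k$-Catalan arrangement.
\newblock arXiv:1311.5718, 2013.

\bibitem[Yos04]{Yos04}
M. Yoshinaga.
\newblock Characterization of a free arrangement and conjecture of Edelman and Reiner.
\newblock {\em Inventiones Mathematicae}, 157:449--454, 2004.

\bibitem[Yos24]{Yos24}
M. Yoshinaga.
\newblock A construction of homotopically non-trivial embedded spheres for hyperplane arrangements.
\newblock arXiv:2405.20010, 2024.

\end{thebibliography}
\end{document}
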